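\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Dynamic Competitive Persuasion as an Ascending Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two long-lived senders with arbitrary independent priors compete for short-lived receivers by releasing information. We find the receivers' limit welfare in every equilibrium in which each sender responds only to her rival's expected quality. Patient senders bid up their reputations within a vanishing fraction of the horizon, and the receivers obtain the revenue of an ascending auction run on upper-tail means. With identical priors, or with qualities in $\{0,1\}$, this is the full-information payoff: two patient senders suffice for efficient selection.
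\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; C73; D83

\section{Introduction}

Do rivals who expect to face one another for a long time end up telling their audience what it needs to know? We study this question in the game of \cite{whit}. Two senders have persistent, independent qualities. In each period both run public experiments, and a new receiver selects the sender whose expected quality, or \textit{reputation}, is higher.

The known results are discouraging. A single round of competition between two senders can leave the receiver well short of her full-information payoff. For binary qualities, Whitmeyer shows that patience makes each period's experiments less informative still. In the limit the leader reveals nothing, and the trailing sender reveals only enough to draw level.

We show that the outcome of the game points in the opposite direction. Each experiment may be nearly uninformative, but the experiments accumulate, and they do so quickly relative to discounting. In Whitmeyer's own equilibrium, the receivers' average payoff converges to its \textit{full-information} value. The same is true for any common prior.

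For arbitrary priors we find the limit exactly. Give each quality an index, equal to the sender's expected quality conditional on being at least that good. The senders behave like bidders in an ascending auction whose values are these indices. Reputations are the bids, and a sender raises hers by shedding her worst remaining types. The receivers obtain the auction's revenue: the lower of the two indices, or the opening bid if that is larger. With atomless priors, they select the sender with the higher index.

Why do patient senders not settle into silence? Nearly all of their payoff lies in the future, and disclosure can only hurt a sender's continuation value. But when the race is close, a small overbid has a second-order cost and wins the current receiver outright. A leader who could win cheaply in this way must be deterred, and only a rival who overbids her can do that. The standing bid therefore rises in every period until one sender can no longer follow.

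That the bidding ends quickly is true in every equilibrium. To say where it ends, we consider equilibria in which each sender conditions on her rival's past only through the rival's reputations. These include Whitmeyer's equilibrium, and they generate every equilibrium outcome if reputations are all that the senders see of each other. As exact best responses need not exist for general priors, we work with approximate equilibria, whose existence we prove.

\subsection{Related Literature}

The one-period game is a competitive version of \cite{kg}. \cite{bc} solve it for two senders with binary qualities, and \cite{ak} obtain full disclosure as the number of senders grows without bound. \cite{hkb} treat continuous priors and \cite{du} asymmetric ones. \cite{bmsw} bound the receiver's loss by a constant factor and show that the loss is real even for identical binary priors. Here, time does the work that additional senders do in \cite{ak}.

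The closest paper is \cite{whit}, from which we take the game and the device of using its constant-sum structure to pin down continuation payoffs. \cite{klrt} study an undiscounted game in which two designers disclose repeatedly before a single decision. With unrestricted experiments, their game has an equilibrium in which all disclosure occurs at once, and Whitmeyer observes that his period-by-period limit matches their product-demonstration example. Our theorem shows that the limit of the discounted \textit{outcomes} is different. Both games are splitting games \citep{mz,laraki,ob}. That literature characterizes values and optimal strategies. The value cannot answer our question, since with identical priors silence and full disclosure both give each sender one half.

Our index is the Hardy--Littlewood transform of the prior. Its role as the sharp bound on the maximum of a martingale is due to \cite{bd} and \cite{dg}, and shedding the lowest types first is the idea behind the embedding of \cite{ay}. Small steps that add up in a vanishing amount of discounted time are familiar from the Coase conjecture \citep{gsw}.

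\section{The Game}

The qualities $\theta_1\sim F$ and $\theta_2\sim G$ are independent and lie in $[0,1]$. We make no other assumption on the priors. At the start of period $t=0,1,\dots$, the public beliefs about the senders are $\mu_t$ and $\nu_t$, with $(\mu_0,\nu_0)=(F,G)$. Their means $x_t$ and $y_t$ are the \textit{reputations}, and $M_t=\max\{x_t,y_t\}$ is the \textit{standing bid}.

In period $t$ the senders simultaneously choose experiments. An experiment is a distribution over pairs consisting of a posterior and a message, such that the posteriors average to the current belief.\footnote{Messages lie in an uncountable standard Borel space. They allow a sender to randomize and to keep records, so we take strategies to be pure (and Borel).} The two draws are independent. Experiments and their realizations are public. The receiver of period $t$ then compares $x_{t+1}$ with $y_{t+1}$ and selects the higher, tossing a fair coin at a tie. The selected sender earns a prize of $1$.

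The discount factor is $\delta\in(0,1)$, and we write $\lambda=1-\delta$ and $\beta=\sqrt{\lambda}$. A sender's \textit{average payoff} is $\lambda$ times her expected discounted sum of prizes. The receivers' \textit{welfare} is the discounted average quality of the selected sender,
\[
\mathcal W=\lambda\sum_{t\ge0}\delta^t\,\E M_{t+1}\ \le\ \E\max\{\theta_1,\theta_2\}.
\]

A strategy profile is an \textit{$\varepsilon$-equilibrium} if no sender can raise her expected discounted sum of prizes by more than $\varepsilon$, that is, her average payoff by more than $\varepsilon\lambda$.\footnote{Exact equilibria may fail to exist. If $\theta_2=1/2$ surely and $\theta_1$ is Bernoulli with mean $1/4$, sender $1$ wants the smallest reputation strictly above $1/2$.} A \textit{patient sequence} is a sequence of $\varepsilon$-equilibria, for fixed priors, along which $\delta\to1$ and $\varepsilon\to0$. All limits are taken along such a sequence.

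A strategy is \textit{reputational} if it depends only on the sender's own past posteriors and messages and on her rival's past reputations. An equilibrium is reputational if both strategies are; deviations remain unrestricted. When qualities lie in $\{0,1\}$, a reputation determines the belief, so every Markov equilibrium is reputational.

\begin{remark}\label{rem}
Suppose that each sender observes only her rival's reputations, so that only reputational strategies are available. Every $\varepsilon$-equilibrium of that game induces the same joint law of qualities and reputations as some reputational $\varepsilon$-equilibrium of ours.
\end{remark}
\begin{proof}
Replace each strategy with the one that publishes only the reputations the original would have produced. By iterated expectations, the published numbers are still the posterior means. Against any reputational opponent the joint law of qualities and reputations is unchanged, so the new profile is an $\varepsilon$-equilibrium of the restricted game. Each sender's experiments and posteriors are now functions of the history of reputations. Hence any deviation by her rival can be carried out with a reputational strategy.
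\end{proof}

\subsection{Analysis of the Game}

Let $\mu$ be a belief, with mean $m(\mu)$ and with $b(\mu)$ the top of its support. Let $Q_\mu$ be its \textit{nonincreasing} quantile function, so that $Q_\mu(U)\sim\mu$ for $U$ uniform on $(0,1]$. Define
\[
h_\mu(q)=\frac1q\int_0^qQ_\mu(u)\,du,\qquad H_\mu=h_\mu(U),\qquad \psi_\mu(z)=\Pp(H_\mu\ge z).
\]
The law $\mu^q$ of $Q_\mu(qU)$ is the \textit{top-$q$ truncation} of $\mu$, and its mean is $h_\mu(q)$. We call $H_\mu$ the \textit{index}. If $\mu$ is atomless, the index of quality $\theta$ is the mean of $\mu$ conditional on $[\theta,1]$. The number $\psi_\mu(z)$ is the best chance that a sender has of ever reaching reputation $z$. Taking the two senders' indices to be independent, set
\[
v(\mu,\nu)=\Pp(H_\mu>H_\nu)+\tfrac12\Pp(H_\mu=H_\nu).
\]

Our first result is a tool. It supplies existence and a bound on continuation payoffs.

\begin{proposition}\label{value}
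For all priors $(\mu,\nu)$, sender $1$'s average payoff has a value $V(\mu,\nu)$, and each sender can guarantee her share of it, up to an arbitrarily small error, with a reputational strategy. In particular, reputational $\varepsilon$-equilibria exist for every $\delta$ and every $\varepsilon>0$. Moreover, $|V-v|\le3\beta$.
\end{proposition}

All remaining proofs but that of Corollary \ref{cor} are in the appendix. For the bound, a sender sheds a fraction $\beta$ of her prior whenever she fails to win outright. She loses about $1/\beta$ periods, out of an effective horizon of $1/\beta^2$, and prevails unless her rival's index is nearly as high as her own.

Next we show that the contest cannot stall. Fix $\eta\in(0,1/2)$. The contest is \textit{open} at $t$ if both senders could still beat the standing bid by $\eta$ with probability at least $\eta$:
\[
\min\{\psi_{\mu_t}(M_t+\eta),\ \psi_{\nu_t}(M_t+\eta)\}\ge\eta .
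\]
Let $S$ be the first period at which it is not open.

\begin{proposition}\label{speed}
There is a constant $C$, depending only on $\eta$, such that along every patient sequence, reputational or not, and for every $k>0$,
\[
\limsup\ \Pp\big(S>k\lambda^{-3/4}\big)\le C/k .
\]
In particular, $\lambda S\to0$ in probability.
\end{proposition}

Here is the idea. The leader could stay silent, so the trailing sender must catch up in the current period with probability bounded away from zero. Wide gaps are therefore short-lived. When the gap is narrow, the leader could overbid by a multiple of $\lambda^{3/4}$ at a cost that is a small fraction of one prize. So the trailing sender must \textit{overshoot} by that much with probability bounded away from zero. This raises the expected standing bid, which cannot exceed $1$.

Let $z_0=\max\{m(F),m(G)\}$ be the opening bid, and define
\[
Z=\max\big\{z_0,\ \min\{H_F,H_G\}\big\},\qquad
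\Omega=\E Z=z_0+\int_{z_0}^1\psi_F(z)\psi_G(z)\,dz .
\]

\begin{theorem}\label{main}
Let $F$ and $G$ be any priors on $[0,1]$. Along every patient sequence of reputational equilibria:
\begin{enumerate}
\item[(i)] the receivers' welfare converges to $\Omega$;
\item[(ii)] if $F$ and $G$ are atomless, the discounted probability that the receiver selects the sender with the higher index converges to $1$.
\end{enumerate}
\end{theorem}

The difficulty is that there are many rounds of bidding. In each, a sender might shed slightly the wrong types or leak a little information. Payoffs do not rule this out, because the two senders' losses could cancel. We rule it out with a deviation. Over a stretch in which the bid rises by $\Delta$, a sender can reproduce her equilibrium path of reputations while revealing only whether she belongs to a thin bottom slice of her types. This costs her $O(\Delta^2)$. A reputational rival carries on as before, so the deviator collects whatever the rival wastes. There are $O(1/\Delta)$ stretches, and so total waste vanishes.

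\begin{corollary}\label{cor}
Suppose that one prior is a top truncation of the other. This includes identical priors. Then along every patient sequence of reputational equilibria,
\[
\mathcal W\to\E\max\{\theta_1,\theta_2\}.
\]
The same holds for any two priors on $\{0,1\}$.
\end{corollary}
\begin{proof}
Let $U_1,U_2$ be the senders' quantiles. If $F=G$, then
\[
\Omega=\E h_F(\max\{U_1,U_2\})=\int_0^12q\,h_F(q)\,dq=\int_0^12(1-u)Q_F(u)\,du=\E\max\{\theta_1,\theta_2\}.
\]
Now let $F=G^q$. Conditional on $U_2\le q$, we are in the case of identical priors. Conditional on $U_2>q$, we have $Z=z_0$ and $\max\{\theta_1,\theta_2\}=\theta_1$, whose mean is $z_0$. Finally, for priors on $\{0,1\}$ with means $x\ge y$, the formula gives $\Omega=x+\int_x^1xy\,z^{-2}dz=x+y-xy$.
\end{proof}

The corollary applies to the unique subgame perfect equilibrium in \cite{whit}. It does not contradict his limit result, which concerns one period's experiments. Away from the top, the leader's reputation in his equilibrium moves by a relative amount of order $\beta$ per period, and there are of order $1/\beta^2$ periods in which to move. For a common Bernoulli prior with mean $p\le1/2$, the one-period game gives the receiver $4p/3$. Stopping after the limiting one-period experiments would give her $p$. The patient game gives her $2p-p^2$.

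For other priors, the receivers can be biased toward the riskier sender. Let $\theta_1$ be uniform on $[0,1]$ and $\theta_2$ uniform on $[1/4,3/4]$. In the limit, sender $1$ is selected exactly when $\theta_1>\theta_2-1/4$. She wins three times in four despite having the same mean, and welfare is $58/96$, against $61/96$ under full information.

The requirement $\varepsilon\to0$ cannot be weakened to boundedness. Take a common Bernoulli prior, and let the senders stay silent until a reputation moves and play nearly optimally thereafter. Since $V$ is concave in a sender's own belief, a deviation gains little more than half a prize at best. Silence is thus a reputational $\varepsilon$-equilibrium for every $\varepsilon>1/2$. What informs the receivers is the temptation of a single prize.

\section{Discussion}

A sender who says almost nothing on any given day may nonetheless be revealing a great deal. In this game, caution in each period coexists with an outcome in which the audience learns enough to choose well. The remaining inefficiency resembles that of an optimal auction with asymmetric bidders: each sender's quality is scored against her own prior, and different priors give different scores.

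Two questions remain. First, Proposition \ref{speed} covers all equilibria, but we have proved Theorem \ref{main} only for reputational ones. We do not know whether senders who monitor each other's entire posteriors can sustain a different limit. Second, our argument uses the fact that with two senders, continuation payoffs are pinned down and cannot serve as punishments. With three, two senders might discipline the third, and we do not know whether they can thereby keep the receivers in the dark.

\appendix
\section{Omitted Proofs}

We realize the qualities on the same probability space as the play. Given the history at $t$, they are independent with laws $\mu_t$ and $\nu_t$. We write $\E_t$ and $\Pp_t$ for conditioning on that history. Events may involve independent randomization, and $\E[Y;B]=\E[Y\one_B]$.

\subsection{Preliminaries}

The function $h_\mu$ is continuous and falls from $b(\mu)$ to $m(\mu)$, strictly wherever it is below $b(\mu)$. So $H_\mu$ has no atom except possibly at $b(\mu)$, and $\psi_\mu(z)$ is the largest $q$ with $h_\mu(q)\ge z$, or $0$ if there is none. If $z\ge m(\mu)$ and $\psi_\mu(z)>0$, then $h_\mu(\psi_\mu(z))=z$.

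\begin{lemma}\label{basic}
Let $\theta\sim\mu$ and $m=m(\mu)$. Let $\mu'$ be a random belief averaging to $\mu$, and put $d(z)=\psi_\mu(z)-\E\psi_{\mu'}(z)$.
\begin{enumerate}
\item[(a)] $\psi_\mu(z)$ is the largest probability of an event $B$ with $\E[\theta-z;B]\ge0$. If $z\ge m$, every such event satisfies $\Pp(B)+\E[\theta-z;B]\le\psi_\mu(z)$.
\item[(b)] $d\ge0$, and $d(z)\ge\E(m(\mu')-z)^+$ for $z\ge m$.
\item[(c)] For $z\in[m,1]$, $1-\psi_\mu(z)\ge z-m$. On $[m,1]$, the law of $H_\mu$ dominates the measure $\psi_\mu(z)\,dz$.
\item[(d)] If $\psi_\mu(\bar z)\ge\eta>0$ and $m\le z\le\bar z-\eta/2$, then with $A=2/\eta^2$,
\[
Q_\mu(\psi_\mu(z))\le z-1/A\qquad\text{and}\qquad1-\psi_\mu(z)\le A(z-m).
\]
\item[(e)] For every $\nu$, $\ v(\mu,\nu)-\E v(\mu',\nu)\ge\int_{m(\nu)}^1\psi_\nu(z)d(z)\,dz\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The largest conditional mean on an event of probability $q$ is $h_\mu(q)$, which gives the first claim. For the second we may assume $z\le1$. Let $s=\E[\theta-z;B]\ge0$. Since $\E(\theta-z)\le0$ and $\theta-z\ge-1$, the complement of $B$ has probability at least $s$. Adding mass $s$ from it to $B$ keeps the expectation nonnegative.

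(b) After each realization of $\mu'$ take a maximal event as in (a). Their union $B$ has $\Pp(B)=\E\psi_{\mu'}(z)$ and $\E[\theta-z;B]\ge\E(m(\mu')-z)^+$. Apply (a).

(c) For $z\ge m$, $z\psi_\mu(z)=\int_0^{\psi_\mu(z)}Q_\mu$ is nonincreasing in $z$ and at most $m$. This gives the first claim. It also gives $\psi_\mu(z)-\psi_\mu(z')\ge(z'-z)\psi_\mu(z')$ for $m\le z<z'\le1$, and the second claim follows by refining partitions.

(d) Let $q=\psi_\mu(z)\ge\eta$. Since $Q_\mu(q)\le z$ and $h_\mu(\eta)\ge\bar z$,
\[
z-Q_\mu(q)=\frac1q\int_0^q\big(Q_\mu(u)-Q_\mu(q)\big)du\ge\eta\big(h_\mu(\eta)-Q_\mu(q)\big)\ge\eta(\bar z-z)\ge1/A .
\]
Also $m\le qz+(1-q)Q_\mu(q)$, so $z-m\ge(1-q)/A$.

(e) We have $v(\mu,\nu)=\frac12\E[\psi_\mu(H_\nu)+\psi_\mu(H_\nu+)]$. So the left side is the integral of $\frac12(d(z)+d(z+))\ge0$ against the law of $H_\nu$. The integrand equals $d$ outside a countable set. Apply (c) to $\nu$.
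\end{proof}

By (b), $\psi_{\mu_t}(z)$ and $\psi_{\nu_t}(z)$ are supermartingales under any strategies. Call their expected decrements in period $t$ $d^1_t(z)$ and $d^2_t(z)$. As the draws are independent, $\Psi_t(z)=\psi_{\mu_t}(z)\psi_{\nu_t}(z)$ satisfies
\begin{equation}\label{prod}
0\le\psi_{\mu_t}d^2_t\ \le\ \Psi_t-\E_t\Psi_{t+1}\ \le\ \psi_{\mu_t}d^2_t+\psi_{\nu_t}d^1_t .
\end{equation}
Finally, since $h_{\mu^q}(u)=h_\mu(qu)$, for $0<q'<q\le1$ we have
\begin{equation}\label{cut}
q\,v(\mu^q,\nu)-q'\,v(\mu^{q'},\nu)\le(q-q')\,\Pp\big(H_\nu\le h_\mu(q')\big).
\end{equation}

\subsection{Proposition \ref{value} Proof}

\textbf{Step 1: finite games.} Let $b=\max\{b(\mu),b(\nu)\}$. Consider an $n$-period game in which the senders simultaneously announce points of the grid $\{0,1/n,\dots,1\}\cup\{b\}$. A \textit{plan} chooses announcements at random, given own quality and past announcements. It must be \textit{obedient}: given any history, the expected quality of a sender who announces $r$ is at least $r$. The higher announcement wins the period's prize, which has weight $\lambda\delta^t$. A tie at $b$ is split. Other ties go to sender $2$ in the game $\Gamma_n^-$ and to sender $1$ in the game $\Gamma_n^+$.

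Write a plan in sequence form \citep{vs}, as a finite family of measures on $[0,1]$ indexed by own announcements through $t$ and the rival's through $t-1$. Summing over the current announcement must return the previous measure, starting from the prior, and obedience reads $\int(\theta-r)\ge0$. Plans then form a nonempty, convex, weakly compact set, and payoffs are bilinear and continuous. By the minimax theorem \citep{sion}, $\Gamma_n^\pm$ has a value $w_n^\pm$ and optimal plans. These can be taken Borel in $(\mu,\nu)$, since a Borel function that is continuous on the compact sections of a Borel set has a Borel maximizer \citep{bp}.

In the original game, let sender $1$ follow an optimal plan of $\Gamma_n^-$, treating her rival's reputation, rounded down to the grid, as the rival's announcement. This strategy is reputational. Any strategy of the rival induces an obedient plan. A strictly higher announcement implies a strictly higher reputation, and a tie at $b$ is a true tie. So sender $1$ guarantees $w_n^-$. Likewise sender $2$ holds her to $w_n^++\delta^n$.

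\textbf{Step 2: $w_n^+-w_n^-\to0$.} By symmetry assume $b=b(\mu)$. Fix $\alpha\in(0,1)$, with $\alpha<b-b(\nu)$ if $b(\nu)<b$. Let $\tilde\theta,\tilde\theta'$ be independent draws from $\mu$. Let $\theta'$ equal $\max\{\tilde\theta,\tilde\theta'\}$ with probability $\alpha$ and $\tilde\theta$ otherwise. The law of $\theta'$ is at most $(1+\alpha)\mu$. Hence sender $1$ can arrange that, on an event of probability $1/(1+\alpha)$, her quality is $\theta'$ and comes with a simulated quality $\tilde\theta$. Off this event she always announces $0$. On it she runs her optimal plan of $\Gamma_n^+$ for $\tilde\theta$, and modifies its announcements as follows.

Let $c(s)=\int(\theta-s)^+d\mu$. Then $\E[\theta'\mid\tilde\theta]=\tilde\theta+\alpha c(\tilde\theta)$, a convex increasing function of $\tilde\theta$. When the plan announces $r\le b-\alpha$, her true expected quality is therefore at least $r+\alpha c(b-\alpha)$. For large $n$ this exceeds $r+1/n$, and she announces the next grid point above $r$. She then wins in $\Gamma_n^-$ whenever $r$ would have won in $\Gamma_n^+$.

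Let $B$ be the event that the plan at some point announces an $r>b-\alpha$. If $b(\nu)<b$, she repeats that $r$ from then on and always wins. If $b(\nu)=b$, she announces $b$ from then on if $\theta'=b$, which earns the most that any announcement could, and $0$ otherwise. Because $\E[b-\tilde\theta;B]\le\alpha$,
\[
\Pp(B,\ \theta'\ne b)\le\sqrt\alpha+\mu\big((b-\sqrt\alpha,b)\big).
\]
Given a plan of sender $2$ in $\Gamma_n^-$, define one in $\Gamma_n^+$ that responds to the simulated announcements as the former responds to the modified ones (taking $\theta'=b$ in the last case). It is obedient. Comparing the two plays gives
\[
w_n^-\ge w_n^+-\alpha-\sqrt\alpha-\mu\big((b-\sqrt\alpha,b)\big)
\]
for large $n$. Let $\alpha\to0$.

Thus $V=\lim w_n^-$ is the value and is Borel. Choosing the first $n$ for which $w_n^++\delta^n-w_n^-$ is small enough gives nearly optimal reputational strategies, Borel in the priors. By symmetry, $V(\mu,\nu)=1-V(\nu,\mu)$.

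\textbf{Step 3: two concavity properties.} Sender $1$ can fold any split of $\mu$ into her first experiment and then play nearly optimally. So
\begin{equation}\label{jensen}
V(\mu,\nu)\ge\E V(\mu',\nu)\quad\text{whenever }\mu'\text{ averages to }\mu .
\end{equation}
Also, $V$ increases with $\mu$ in first-order stochastic dominance, because she can simulate a lower quality. Now let $q=aq_1+(1-a)q_2$ with $a\in[0,1]$. The belief $[aq_1\mu^{q_1}+(1-a)q_2\mu^{q_2}]/q$ is the law of $\theta\sim\mu$ conditional on an event of probability $q$, so $\mu^q$ dominates it. Hence
\begin{equation}\label{gconc}
q\mapsto q\,V(\mu^q,\nu)\quad\text{is concave on }(0,1].
\end{equation}

\textbf{Step 4: the bound.} Let $K=\lceil1/\beta\rceil$, and let $U$ be sender $1$'s quantile. She starts at $q=1$. After each period in which her reputation does not strictly exceed her rival's, and provided $q>1/K$, she tests whether $U\le q-1/K$. If she passes, $q$ drops by $1/K$. Otherwise she is silent, and after a failure she is silent forever.

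Condition on $U\in((k-1)/K,k/K]$, and let $z=h_\mu(k/K)$. She passes her first $K-k$ tests, after which her reputation is $z$. If her rival never reaches $z$, she wins in all but at most $K$ periods. The rival reaches $z$ with probability at most $\psi_\nu(z)$, since $\psi_{\nu_t}(z)$ remains a supermartingale given $U$. If $z=b(\mu)=b(\nu)$, then even in that event she earns at least $1/2$ in all but $K$ periods. So her conditional average payoff is at least $\varphi(z)-K\lambda$, where
\[
\varphi(z)=1-\psi_\nu(z)+\tfrac12\psi_\nu(z)\one\{z=b(\mu)=b(\nu)\}.
\]
The function $\varphi\circ h_\mu$ is nonincreasing, lies in $[0,1]$, and has integral $v(\mu,\nu)$. Averaging over $k$ gives $V\ge v-1/K-K\lambda\ge v-3\beta$. Exchanging the senders gives the reverse bound. \qed

\subsection{Proposition \ref{speed} Proof}

Throughout, $\delta$ is close enough to $1$. Put $A=2/\eta^2$ and $T=\lceil\lambda^{-7/8}\rceil$, so that $\lambda T\to0$ and $\delta^T\to1$. Let $V_t=V(\mu_t,\nu_t)$, and let $\pi_t$ be sender $1$'s average continuation payoff in the given $\varepsilon$-equilibrium.

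\textbf{Step 1: deviations at a stopping time.} Let $s$ be a stopping time. Suppose that sender $1$ has a continuation strategy from $s$ worth $D_s$ against her rival's strategy. She can use it exactly when $D_s>\pi_s$, so $\E[\delta^s(D_s-\pi_s)^+]\le\varepsilon\lambda$. The same holds for sender $2$. Either can switch to nearly optimal play. Hence
\begin{equation}\label{dev}
\E\big[|\pi_s-V_s|;\,s\le T\big]\le2\varepsilon\lambda\delta^{-T},\qquad
\E\big[(D_s-V_s)^+;\,s\le T\big]\le2\varepsilon\lambda\delta^{-T},
\end{equation}
and symmetrically for sender $2$. By averaging, \eqref{dev} also holds if $s$ and $D_s$ depend on independent random numbers.

Let
\[
\iota=\eta^2/8,\qquad\rho=\lambda^{1/4},\qquad\kappa=\frac{\iota\,\lambda^{3/4}}{6A+6}.
\]
We consider four one-period deviations, each followed by nearly optimal play. Either sender may stay silent, or may reveal only whether she lies in the top $1-\kappa$ of her current belief. Call a period \textit{irregular} if one of these would give the deviator more than $\iota\lambda$ above her share of the value. Apply \eqref{dev} at the first such period for each deviation. The probability of an irregular period before $T$ is at most $8\varepsilon/(\iota\delta^T)\to0$. Let
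\[
R=\min\{S,\ T,\ \text{the first irregular period}\}.
\]

In Steps 2 and 3, fix a history with $t<R$ and drop time subscripts. Let $\mu',\nu'$ be the next posteriors and $X,Y$ their means. The contest is open, so Lemma \ref{basic}(c) gives
\[
v\ge\psi_\mu(M+\eta)\big(1-\psi_\nu(M+\eta)\big)\ge\eta^2,
\]
and likewise $1-v\ge\eta^2$. Hence $V\in[\eta^2/2,1-\eta^2/2]$. Lemma \ref{basic}(d) applies to both beliefs with $\bar z=M+\eta$.

\textbf{Step 2: silence.} Since sender $2$ gains little by staying silent,
\[
V\le\lambda\Pp(X\ge y)+\delta\,\E V(\mu',\nu)+\iota\lambda .
\]
With \eqref{jensen}, this gives $\Pp(X\ge y)\ge V-\iota\ge\eta^2/4$. It also gives $V-\E V(\mu',\nu)\le3\lambda$. By Proposition \ref{value} and Lemma \ref{basic}(e), and by symmetry,
\begin{equation}\label{oneperiod}
\int_{y_t}^1\psi_{\nu_t}d^1_t\,dz\le9\beta,\qquad\int_{x_t}^1\psi_{\mu_t}d^2_t\,dz\le9\beta\qquad(t<R).
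\end{equation}
If $y-x>\Delta$, then $\E(X-x)^2\ge\eta^2\Delta^2/4$, and symmetrically if $x-y>\Delta$. The expected squared increments of a martingale in $[0,1]$ sum to at most $1/4$. Therefore, for every $\Delta>0$,
\begin{equation}\label{gaps}
\E\,\#\{t<R:|x_t-y_t|>\Delta\}\le\frac{2}{\eta^2\Delta^2}.
\end{equation}

\textbf{Step 3: a small overbid.} Suppose $|x-y|\le\rho$, and without loss of generality $y\ge x$. Let $q=1-\kappa$ and $g(u)=uV(\nu^u,\mu)$. By Lemma \ref{basic}(d), $h_\nu(q)\ge y+\kappa/A$. Also,
\[
h_\nu(q-\rho)\le\frac{y}{q-\rho}\le x+5\rho,\qquad\Pp(H_\mu\le x+5\rho)\le1-\psi_\mu(x+6\rho)\le6A\rho .
\]
Using \eqref{gconc}, then \eqref{cut} with the senders exchanged, and $\beta=\rho^2$,
\[
g(1)-g(q)\le\frac\kappa\rho\big(g(q)-g(q-\rho)\big)\le\frac\kappa\rho\big(6A\rho^2+6\beta\big)=\iota\lambda .
\]
Suppose sender $2$ reveals whether she is in the top $q$. By \eqref{jensen}, sender $1$'s expected value next period is at most $1-g(q)\le V+\iota\lambda$. As the period is regular,
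\[
V\le\lambda\big[\kappa+\Pp(X\ge y+\kappa/A)\big]+\delta(V+\iota\lambda)+\iota\lambda .
\]
So $\Pp(X\ge y+\kappa/A)\ge V-2\iota-\kappa\ge\eta^2/8$. By independence and Jensen's inequality,
\[
\E\max\{X,Y\}\ge\E\max\{X,y\}\ge M+\frac{\eta^2\kappa}{8A}.
\]

\textbf{Step 4: counting.} $M_t$ is a submartingale in $[0,1]$. So the expected number of periods $t<R$ with $|x_t-y_t|\le\rho$ is at most $8A/(\eta^2\kappa)$. Adding \eqref{gaps} with $\Delta=\rho$ gives $\E R\le C\lambda^{-3/4}$. Thus $\Pp(R=T)\to0$, and so
\begin{equation}\label{RS}
\Pp(R\ne S)\to0 .
\end{equation}
Markov's inequality completes the proof. \qed

\subsection{Theorem \ref{main} Proof}

We keep $\eta$, $A$, $T$ and $R$ from the previous proof. The next lemma is the only place where we use that the equilibria are reputational.

\begin{lemma}\label{waste}
For every $\zeta>0$,
\[
\E\sum_{t<R}\int_{z\ge M_t+\zeta}\big(\psi_{\mu_t}(z)d^2_t(z)+\psi_{\nu_t}(z)d^1_t(z)\big)\,dz\to0 .
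\]
\end{lemma}
\begin{proof}
By symmetry we treat only the first term. Let $\gamma=\min\{\zeta/2,1/(4A)\}$ and fix $\Delta\in(0,\gamma]$. Note that $3\Delta\le\eta/2$.

\textbf{Step 1: windows.} Whenever no window is running at a period $s<R$ with $|x_s-y_s|\le\Delta$, we open one. Its interval is $I=[\ell,u]=[x_s-\gamma,\,x_s+\Delta]$.

In each period $t$ of the window, $x_t$ is interior to $I$, and we generate $x_{t+1}$ in stages. Its conditional law is a mixture of laws with mean $x_t$ on at most two points $a\le a'$. First draw the pair. Then draw $\hat x_{t+1}\in\{\max\{a,\ell\},\min\{a',u\}\}$ with mean $x_t$. Then draw $x_{t+1}\in\{a,a'\}$ with mean $\hat x_{t+1}$, and finally the posterior and message given $x_{t+1}$. This leaves the law of play unchanged. Equivalently, $\hat x_{t+1}$ is a function of the play and an independent random number, and we add it to the history at $t+1$. If $\hat x_{t+1}$ is interior to $I$, then $x_{t+1}=\hat x_{t+1}$. The window closes at the first $e>s$ at which $\hat x_e\in\{\ell,u\}$ or $e=R$. Its periods are $s,\dots,e-1$.

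Let $N$ be the number of windows. The increment $\xi=\hat x_e-x_s$ has conditional mean zero, so
\[
\gamma\Delta+\E_s\big[(\xi-\Delta)(\xi+\gamma)\big]=\E_s\xi^2\le\E_s(x_e-x_s)^2 .
\]
The product in brackets is zero unless $R$ cuts the window short. That happens at most once, and the product is then at least $-1/4$. Summing over windows gives
\begin{equation}\label{count}
\E N\le\frac1{\gamma\Delta}.
\end{equation}

\textbf{Step 2: the deviation.} Consider a window opening at $s$, and write $(\mu,\nu)=(\mu_s,\nu_s)$. Let $q=\psi_\mu(u)\in(0,1)$, so that $\mu^q$ has mean $u$, and write $\mu=q\mu^q+(1-q)\underline\mu$. By Lemma \ref{basic}(d),
\[
1-q\le A\Delta,\qquad m(\underline\mu)\le u-1/A\le x_s-3\gamma .
\]
So each point of $I$ is the mean of a unique belief $w\mu^q+(1-w)\underline\mu$, and its weight satisfies $w\ge1/2$.

Sender $1$ deviates at $s$ as follows. She simulates her equilibrium strategy, together with the draws $\hat x_{t+1}$, against her rival's actual play, and records the simulation in her messages. Her \textit{true} posterior is the belief of the above form with mean $\hat x_{t+1}$. This is a feasible experiment because $\hat x_{t+1}$ has conditional mean $x_t$. Before $e$ her true and simulated reputations coincide. Her rival's strategy is reputational, so the simulation and the rival's posteriors through $\nu_e$ have their equilibrium joint law. At $e$ she switches to play that is within $\beta$ of optimal.

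Let $w_t$ be the weight on $\mu^q$ in her true posterior. It is a martingale with $w_s=q$. By Proposition \ref{value} and Lemma \ref{basic}(e), the deviation is worth
\[
D_s\ge\E_s\big[w_e\,v(\mu^q,\nu_e)\big]-4\beta-\lambda T .
\]
On the other hand, $u<y_s+3\Delta$, so \eqref{cut} and Lemma \ref{basic}(d) give
\[
V_s\le q\,v(\mu^q,\nu)+(1-q)\Pp(H_\nu\le u)+3\beta\le q\,v(\mu^q,\nu)+3A^2\Delta^2+3\beta .
\]
In each period, $w_{t+1}$ and $\nu_{t+1}$ are conditionally independent. Using Lemma \ref{basic}(e) for sender $2$, $w_t\ge1/2$, and $\psi_{\mu^q}\ge\psi_\mu$,
\begin{align*}
\E_s\big[w_e\,v(\mu^q,\nu_e)\big]-q\,v(\mu^q,\nu)
&=\E_s\sum_{t=s}^{e-1}w_t\big(\E_tv(\mu^q,\nu_{t+1})-v(\mu^q,\nu_t)\big)\\
&\ge\frac12\,\E_s\sum_{t=s}^{e-1}\int_u^1\psi_{\mu_s}(z)d^2_t(z)\,dz .
\end{align*}
The last expression is therefore at most $3A^2\Delta^2+7\beta+\lambda T+(D_s-V_s)^+$.

Now sum over windows. There are at most $T$ of them, so by \eqref{dev} the terms $(D_s-V_s)^+$ contribute at most $2\varepsilon\lambda T\delta^{-T}\to0$ in expectation. Within a window, $M_t+\zeta\ge\ell+\zeta\ge u$. With \eqref{count},
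\begin{equation}\label{windows}
\limsup\ \E\sum_{\text{windows}}\ \sum_{t=s}^{e-1}\int_{z\ge M_t+\zeta}\psi_{\mu_s}(z)d^2_t(z)\,dz\le\frac{6A^2\Delta}{\gamma}.
\end{equation}

\textbf{Step 3: conclusion.} A period $t<R$ outside all windows has $|x_t-y_t|>\Delta$. By \eqref{oneperiod} and \eqref{gaps}, such periods contribute $O(\beta)$ in total.

It remains to replace $\psi_{\mu_s}$ by $\psi_{\mu_t}$ in \eqref{windows}. Fix $\alpha>0$, and for each $z$ let $\tau_z$ be the first $t$ with $\psi_{\mu_t}(z)<\alpha$. For $s\le t<\tau_z$ we have $\psi_{\mu_t}(z)\le\psi_{\mu_s}(z)/\alpha$. By \eqref{prod}, $\E\sum_{t\ge\tau_z}\psi_{\mu_t}(z)d^2_t(z)\le\alpha$. So the quantity of interest has $\limsup$ at most $\alpha+6A^2\Delta/(\gamma\alpha)$. Let $\Delta\to0$ and then $\alpha\to0$.
\end{proof}

Next we show that the standing bid does not fall back, and that it rises only when both senders keep up. Define
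\[
\bar M_t=\max_{s\le t}M_s,\qquad L_t=\max\Big\{z_0,\ \max_{s\le t}\min\{x_s,y_s\}\Big\}.
\]
Both $M_t$ and $L_t$ are at most $\bar M_t$.

\begin{lemma}\label{together}
$\E(\bar M_R-M_R)\to0$ and $\E(\bar M_R-L_R)\to0$.
\end{lemma}
\begin{proof}
Let $J_t(\zeta)=\E_t[(x_{t+1}-M_t-\zeta)^++(y_{t+1}-M_t-\zeta)^+]$. Take $0<\zeta\le\eta$, $t<R$ and $z\in[M_t+\zeta/2,M_t+\zeta]$. Both $\psi_{\mu_t}(z)$ and $\psi_{\nu_t}(z)$ are at least $\eta$, and $d^1_t(z)+d^2_t(z)\ge J_t(\zeta)$ by Lemma \ref{basic}(b). So Lemma \ref{waste} gives $\E\sum_{t<R}J_t(\zeta)\to0$.

Fix $\Delta\in(0,\eta]$ and let
\[
\epsilon_t=J_t(\Delta)+J_t(0)\,\one\{|x_t-y_t|>\Delta\}.
\]
Since $J_t(0)\le2\zeta+J_t(\zeta)$ for arbitrarily small $\zeta$, \eqref{gaps} gives $\E\sum_{t<R}\epsilon_t\to0$.

For the first claim, let $\Phi_t=(\bar M_t-x_t)(\bar M_t-y_t)$. Then $\Phi_0=0$, $\Phi_t\ge(\bar M_t-M_t)^2$, and
\[
\Phi_{t+1}=(\bar M_t-x_{t+1})^+(\bar M_t-y_{t+1})^+ .
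\]
Put $p_1=\E_t(x_{t+1}-\bar M_t)^+$ and $p_2=\E_t(y_{t+1}-\bar M_t)^+$. By independence,
\[
\E_t\Phi_{t+1}-\Phi_t=p_1(\bar M_t-y_t)+p_2(\bar M_t-x_t)+p_1p_2 .
\]
If $\bar M_t-y_t>2\Delta$, then $\bar M_t>M_t+\Delta$ or $|x_t-y_t|>\Delta$, and either way $p_1\le\epsilon_t$. So the first term is at most $2\Delta p_1+\epsilon_t$, and the second is at most $2\Delta p_2+\epsilon_t$. The third is at most $\Delta p_1+\epsilon_t$. Each $p_i$ is at most $\E_t\bar M_{t+1}-\bar M_t$, and these increments sum to at most $1$ in expectation. Hence $\limsup\E\Phi_R\le5\Delta$.

For the second claim, let $K_t=(\bar M_t-L_t-2\Delta)^+$, so that $K_0=0$. In every period, $K_{t+1}-K_t\le(M_{t+1}-M_t)^+$. If $|x_t-y_t|\le\Delta$, then $M_t\le L_t+\Delta$, and so $K_{t+1}-K_t\le(M_{t+1}-M_t-\Delta)^+$. Thus $\E_tK_{t+1}-K_t\le\epsilon_t$, and $\limsup\E(\bar M_R-L_R)\le2\Delta$. As $\Delta$ is arbitrary, both claims follow.
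\end{proof}

\begin{proof}[Proof of Part (i)]
\textbf{Step 1: where the bidding stops.} The supermartingale $\Psi_t(z)$ equals $1$ when both reputations are at least $z$. So
\begin{equation}\label{doob}
\Pp(L_R\ge z)\le\psi_F(z)\psi_G(z)\quad\text{for }z>z_0,\qquad\text{and hence}\qquad\E L_R\le\Omega .
\end{equation}
For the other direction, let $\tau_z$ be the minimum of $R$ and the first $t$ with $M_t>z-\eta$. By \eqref{prod} and Lemma \ref{waste} with $\zeta=\eta$,
\[
\int_{z_0}^1\big(\psi_F(z)\psi_G(z)-\E\Psi_{\tau_z}(z)\big)dz\to0 .
\]
If $\bar M_R\le z-\eta$ and $R=S$, then $\tau_z=S$ and $\Psi_{\tau_z}(z)<\eta$, because the contest is not open. Therefore
\[
\E\Psi_{\tau_z}(z)\le\Pp(\bar M_R>z-\eta)+\eta+\Pp(R\ne S).
\]
Integrating and using \eqref{RS} gives $\Omega\le\E\bar M_R+2\eta+o(1)$. With Lemma \ref{together} and \eqref{doob},
\begin{equation}\label{level}
\Omega-2\eta-o(1)\le\E M_R\le\Omega+o(1).
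\end{equation}

\textbf{Step 2: welfare afterward.} $M_t$ is a submartingale and $R\le T$, so $\mathcal W\ge\delta^T\E M_R$.

For an upper bound, condition on a history at $R=S$ and let $z=M_R+\eta$. Without loss of generality, $\psi_{\mu_R}(z)<\eta$. Continuation welfare is the expected quality selected at an independent, geometrically distributed date. Let $B$ be the event that sender $2$ is selected at that date. Since $1-v(\mu_R,\nu_R)\ge(1-\eta)\psi_{\nu_R}(z)$,
\[
\Pp_R(B)=1-\pi_R\ge\psi_{\nu_R}(z)-\eta-3\beta-|\pi_R-V_R| .
\]
By Lemma \ref{basic}(a), applied to each sender,
\[
\E_R[\theta_1-z;B^c]\le\E_R(\theta_1-z)^+\le\psi_{\mu_R}(z)<\eta,\qquad
\E_R[\theta_2-z;B]\le\big(\psi_{\nu_R}(z)-\Pp_R(B)\big)^+ .
\]
So continuation welfare is at most $M_R+3\eta+3\beta+|\pi_R-V_R|$. The periods before $R$ have weight at most $\lambda T$. By \eqref{dev} and \eqref{RS}, $\mathcal W\le\E M_R+3\eta+o(1)$.

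Together with \eqref{level}, this gives $\limsup|\mathcal W-\Omega|\le3\eta$. Since $\eta$ is arbitrary, $\mathcal W\to\Omega$.
\end{proof}

\begin{proof}[Proof of Part (ii)]
The priors are atomless, so the indices $H_1=H_F$ and $H_2=H_G$ are atomless, increasing functions of $\theta_1$ and $\theta_2$. Let $b=\min\{b(F),b(G)\}$. If $z_0\ge b$, the sender with the higher mean almost surely has the higher index. Then $v(F,G)\in\{0,1\}$ and the claim follows from Proposition \ref{value}. So assume $z_0<b$. Almost surely, $Z<b$ and $Z<\max\{H_1,H_2\}$.

By a diagonal argument, let $\eta\to0$ along the sequence slowly enough that the conclusions of Lemma \ref{together} still hold and, by \eqref{level}, $\E L_R\to\Omega$.

\textbf{Step 1: $M_R-Z\to0$ in probability.} By \eqref{doob}, the deficit $\psi_F(z)\psi_G(z)-\Pp(L_R\ge z)$ is nonnegative for $z>z_0$, and its integral tends to $0$. It suffices to argue along subsequences, so we may assume that it tends to $0$ for almost every $z$. Fix such a $z\in(z_0,b)$. Let $c_1=Q_F(\psi_F(z))$ and $c_2=Q_G(\psi_G(z))$, both less than $z$, and let
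\[
Y=\frac{(\theta_1-c_1)^+(\theta_2-c_2)^+}{(z-c_1)(z-c_2)} .
\]
Then $\E Y=\psi_F(z)\psi_G(z)$, and $Y>0$ almost surely on $\{Z\ge z\}$. At the first time both reputations are at least $z$, conditional independence and Jensen's inequality show that $Y$ has conditional mean at least $1$. So $\E[Y;L_R<z]$ is at most the deficit. The law of $(Y,Z)$ is fixed, and hence $\Pp(L_R<z\le Z)\to0$. Integrating over $z$ gives $\E(Z-L_R)^+\to0$. Since $\E L_R\le\E Z$, we get $\E|Z-L_R|\to0$. Lemma \ref{together} gives the claim.

\textbf{Step 2: the history identifies the sender with the lower index.} Choose $\xi\to0$ slowly enough that, with probability tending to $1$, the history at $R$ satisfies $\Pp_R(|Z-M_R|>\xi)\le\xi^2$. At such a history $M_R+\xi\ge z_0$, and by conditional independence,
\[
\Pp_R(H_1>M_R+\xi)\,\Pp_R(H_2>M_R+\xi)\le\xi^2 .
\]
So there is a sender $j$, determined by the history, with $\Pp_R(H_j>M_R+\xi)\le\xi$. With probability tending to $1$, $H_j\le Z+2\xi<\max\{H_1,H_2\}$, and so $j$ has the lower index.

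\textbf{Step 3: that sender is not selected.} Fix $\alpha>0$ and restrict attention to such histories with $M_R\le b-2\alpha$. By Step 1, their limiting probability can be made arbitrarily close to $1$ by taking $\alpha$ small. Apply Lemma \ref{basic}(d) to sender $j$'s \textit{prior}, with $\bar z=b-\alpha/2$, with $z=M_R+\xi$, and with $\min\{\alpha,\psi_F(\bar z),\psi_G(\bar z)\}$ in place of $\eta$. This gives a constant $k>0$, depending only on $\alpha$, $F$ and $G$, such that eventually $H_j\le M_R+\xi$ implies $\theta_j\le M_R-k$.

Sender $j$'s posterior therefore puts mass at least $1-\xi$ on $[0,M_R-k]$. By Lemma \ref{basic}(a), her chance of reaching $M_R$ from that posterior is at most $\xi(1+1/k)\to0$. So her rival holds the standing bid, and the index of the rival's posterior is at least $M_R$. Thus $j$'s share of $v(\mu_R,\nu_R)$ is at most $\xi(1+1/k)$. By Proposition \ref{value} and \eqref{dev}, her expected continuation payoff on these histories tends to $0$. The periods before $R$ have vanishing weight. Letting $\alpha\to0$, the discounted probability that $j$ is selected tends to $0$. With Step 2, this proves the claim.
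\end{proof}

\end{document}
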